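\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[breaklinks]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\begin{document}
\title[Ramanujan's formula for the Koshliakov zeta function]
{Ramanujan's formula for the Koshliakov zeta function: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Dixit and Gupta extended Ramanujan's formula for $\zeta(2m+1)$ to the Koshliakov
zeta function $\zeta_p(s)$. Their proof rests on Mellin inversion and on several
results of Koshliakov, including his functional equation and a growth estimate.
We derive the formula directly from the definitions by integrating an elementary
function around a triangle. One computation covers positive and negative $m$.
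It also yields the analytic continuation of $\zeta_p(s)$ and, at $m=0$, the
analogue of the transformation formula for the logarithm of the Dedekind eta
function.
\end{abstract}
\maketitle
\tableofcontents

\section{A formula of Ramanujan and a memoir of N.~S.~Koshliakov}

In Chapter 14 of his second notebook, Ramanujan linked $\zeta(2m+1)$ with two
Lambert series and a finite sum of products of Bernoulli numbers. He appears to
have found the formula by expanding a product of the form $\cot\cdot\coth$ in
partial fractions. Malurkar published the first proof in 1925--26, and many more
have followed. Berndt and Straub \cite{bs} tell this story in detail.

Some two decades later, while imprisoned in a labour camp, Koshliakov wrote a
memoir \cite{kosh} in which the positive integers are replaced by the eigenvalues
of a problem in heat conduction. The resulting zeta functions $\zeta_p(s)$ and
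$\eta_p(s)$ attracted little notice until Dixit and Gupta \cite{dg} took them up
in 2021. The theory has since been pursued in \cite{bdgz}, \cite{ry} and
\cite{gk}; see also the survey \cite{dixit}.

Our subject is the leading result of \cite{dg}, its Theorem 4.1, which carries
Ramanujan's formula over to $\zeta_p(s)$ for every $p>0$ and every integer
$m\neq0$. We know of no proof of the full theorem other than the original one.
That proof writes a Lambert series as an inverse Mellin transform and moves the
line of integration. Besides Stirling's formula, it takes from Koshliakov's
memoir the continuation of $\zeta_p(s)$, the Mellin transform of his kernel, the
functional equation between $\zeta_p$ and $\eta_p$, a bound for $\zeta_p(s)$ on
vertical lines, and the values $\zeta_p(0)$ and $\zeta_p(2k)$. It is written out
for $m>0$, the case $m<0$ being described as similar.

The proof given here assumes none of these results. Its tools are the residue
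theorem and the identity theorem, and all its estimates concern one elementary
function. The idea is that the product of two Koshliakov kernels, less $\frac14$,
is an even function which decays exponentially along a line through the origin.
When it is multiplied by an odd power of $z$ and integrated along that line, the
two halves of the line cancel and only half a residue remains. Closing the path
instead produces the two series of the formula.

\section{Some functions from Koshliakov's memoir}

We use the notation of \cite{dg}. Fix $p>0$, and let
$\lambda_1<\lambda_2<\cdots$ be the positive roots of
\begin{equation}\label{roots}
p\sin(\pi\lambda)+\lambda\cos(\pi\lambda)=0.
\end{equation}
Put
\begin{equation*}
w_j:=\frac{p^2+\lambda_j^2}{p\left(p+\frac1\pi\right)+\lambda_j^2},\qquad
\sigma(z):=\frac{p+z}{p-z}.
\end{equation*}
The Koshliakov zeta function is given by
\begin{equation*}
\zeta_p(s):=\sum_{j=1}^{\infty}w_j\lambda_j^{-s}\qquad(\Re s>1),
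\end{equation*}
and elsewhere by analytic continuation. Koshliakov's Bernoulli numbers are
$B_0^{(p)}:=\left(1+\frac1{\pi p}\right)^{-1}$ and
\begin{equation}\label{bern}
B_{2k}^{(p)}:=(-1)^{k+1}4k\int_0^\infty x^{2k-1}
\sum_{j=1}^{\infty}w_je^{-2\pi\lambda_jx}\,dx\qquad(k\geq1).
\end{equation}
For $\Re\alpha>0$ we abbreviate
\begin{equation}\label{SL}
S(s,\alpha):=\sum_{j=1}^{\infty}
\frac{w_j\lambda_j^{-s}}{\sigma\left(\frac{\lambda_j\alpha}{\pi}\right)e^{2\alpha\lambda_j}-1},
\qquad L(s,\alpha):=\frac12\zeta_p(s)+S(s,\alpha),
\end{equation}
where a term in which $\sigma$ is infinite is read as $0$. Finally, we add
$\frac12$ to Koshliakov's kernel and write
\begin{equation}\label{C}
C(z):=\frac12+\frac1{E(z)-1}=\frac12\cdot\frac{E(z)+1}{E(z)-1},\qquad
E(z):=\sigma(z)e^{2\pi z}.
\end{equation}
As $p\to\infty$, we have $\lambda_j\to j$, $w_j\to1$ and
$C(z)\to\frac12\coth(\pi z)$.

\section{Modular relations for the Koshliakov zeta function}

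\subsection{The formula at odd integers}
The theorem of Dixit and Gupta \cite[Theorem 4.1]{dg} is as follows.

\begin{theorem}\label{main}
Let $p>0$ and $m\in\mathbb Z$, $m\neq0$. If $\alpha$ and $\beta$ have positive
real parts and $\alpha\beta=\pi^2$, then
\begin{align}\label{maineq}
\alpha^{-m}L(2m+1,\alpha)&=(-\beta)^{-m}L(2m+1,\beta)\nonumber\\
&\quad-2^{2m}\sum_{j=0}^{m+1}
\frac{(-1)^jB_{2j}^{(p)}B_{2m-2j+2}^{(p)}}{(2j)!\,(2m-2j+2)!}\,
\alpha^{m-j+1}\beta^j,
\end{align}
the finite sum being empty for $m<-1$.
\end{theorem}

Ramanujan's formula is the limiting case $p\to\infty$.

\subsection{A relation for complex $s$}
Let $\alpha,\beta>0$ with $\alpha\beta=\pi^2$. Set $a=\sqrt\alpha$ and
$b=\sqrt\beta$, so that
\begin{equation*}
ab=\pi,\qquad a/b=\alpha/\pi,\qquad b/a=\beta/\pi,
\end{equation*}
and define
\begin{equation*}
H(z):=C\left(\frac zb\right)C\left(\frac{iz}a\right)-\frac14.
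\end{equation*}
Let $\mathcal P$ be the line $z=t(a-ib)$, with $t$ running from $-\infty$ to
$\infty$, indented at the origin by the semicircle of radius $\frac12\min(a,b)$
that passes through the first quadrant. This semicircle is described clockwise.
The path avoids $(-\infty,0]$, and all powers take their principal values.

Theorem \ref{main} will be obtained by putting $s=2m+1$ in the next result.

\begin{theorem}\label{general}
The function $\zeta_p(s)$ continues analytically to $\mathbb C\setminus\{1\}$,
with at most a simple pole at $s=1$. For all $s\neq1$,
\begin{equation}\label{generaleq}
a^{1-s}L(s,\alpha)-(ib)^{1-s}L(s,\beta)=\int_{\mathcal P}H(z)z^{-s}\,dz,
\end{equation}
and the integral is an entire function of $s$.
\end{theorem}

Letting $s\to1$ gives the companion result for $m=0$, which is
\cite[Theorem 4.5]{dg}.

\begin{corollary}\label{eta}
For $\alpha,\beta>0$ with $\alpha\beta=\pi^2$,
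\begin{equation*}
S(1,\alpha)-S(1,\beta)=
\frac{1+\frac3{\pi p}\left(1+\frac1{\pi p}\right)}
{12\left(1+\frac1{\pi p}\right)^3}(\beta-\alpha)
+\frac14\log\frac\alpha\beta.
\end{equation*}
\end{corollary}

\subsection{Earlier methods}
The ingredients of our argument have well-known sources. The kernel and its use
in summing over the $\lambda_j$ by residues are due to Koshliakov \cite{kosh}.
We claim no novelty for the facts about it in Lemma \ref{kernel}, which we prove
for completeness. Siegel \cite{siegel} integrated a product of two cotangents to
transform the Dedekind eta function, and Kongsiriwong \cite{kong} extended his
method to Ramanujan's formula. Continuing a Dirichlet series by a contour
integral that collapses to a residue at integers is Riemann's device
\cite[\S2.4]{titch}.

The closest precedents are the work of Berndt \cite{berndt1}, \cite{berndt2} on
analytic Eisenstein series, and that of Komori, Matsumoto and Tsumura \cite{kmt}
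on Barnes zeta functions. Both obtain the classical formula by specializing a
relation in a complex variable $s$, and \eqref{generaleq} is a relation of the
same kind. Those authors start from sums over lattice points. Our contribution is
to observe that, with the above $H$ and $\mathcal P$, the argument needs neither
a lattice nor the periodicity of the kernel, both of which are absent for finite
$p$.

There are also elementary proofs of Ramanujan's formula by partial fractions
\cite{chavan}, which extend to general weighted Dirichlet series \cite{ccvw}.
They rearrange convergent series, and so correspond to the range $m\geq1$ of
Theorem \ref{main}.

\section{Proof of Theorem \ref{main} and related results}

We first record what is needed about the kernel.

\begin{lemma}\label{kernel}
The meromorphic function $C$ has the following properties.
\begin{enumerate}
\item[(i)] $C$ is odd, and
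$\left|C(z)-\frac12\right|\leq\left(e^{2\pi\Re z}-1\right)^{-1}$ for $\Re z>0$.
\item[(ii)] $|C(z)|\leq1$ if $|\Re z|\geq1$, and also if $|\Im z|$ is an integer
$\geq p$.
\item[(iii)] The poles of $C$ are $0$ and $\pm i\lambda_j$. They are simple, with
residues $B_0^{(p)}/(2\pi)$ and $w_j/(2\pi)$ respectively. Moreover,
$j-\frac12<\lambda_j<j$.
\item[(iv)] For $0<|z|<\lambda_1$,
\begin{equation*}
C(z)=\sum_{k=0}^{\infty}\frac{B_{2k}^{(p)}}{(2k)!}(2\pi z)^{2k-1}.
\end{equation*}
\end{enumerate}
\end{lemma}

\begin{proof}
(i) This follows from \eqref{C}, since $E(-z)=1/E(z)$ and $|\sigma(z)|>1$ for
$\Re z>0$.

(ii) The first case follows from (i). In the second, $e^{2\pi z}>0$ and
$\Re\sigma(z)=(p^2-|z|^2)/|p-z|^2\leq0$. Hence $\Re E(z)\leq0$, that is,
$|E(z)+1|\leq|E(z)-1|$.

(iii) The poles are the solutions of $E(z)=1$, and by (i) they have the form
$z=iy$ with $y$ real. Now $E(iy)=1$ means that $(p+iy)e^{\pi iy}$ is real, which
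is \eqref{roots} with $\lambda=y$. The argument $\pi y+\arctan(y/p)$ of this
number is odd and strictly increasing in $y$. It therefore equals $\pi j$ at
$y=\lambda_j$, whence $j-\frac12<\lambda_j<j$. At each pole,
\begin{equation*}
E'(iy)=\frac{E'(iy)}{E(iy)}=2\pi+\frac{2p}{p^2+y^2}\neq0,
\end{equation*}
and the reciprocal of this number is the stated residue.

(iv) By (i) and (iii), $C(z)=\sum_{k\geq0}c_kz^{2k-1}$ with
$c_0=B_0^{(p)}/(2\pi)$. For $k\geq1$, integrate $C(z)z^{-2k}$ around the square
with vertices $N(\pm1\pm i)$, where $N\geq p$ is an integer. By (ii), the
integral is $O(N^{1-2k})$. The residues therefore sum to zero, which gives
$c_k=(-1)^{k+1}\zeta_p(2k)/\pi$. Termwise integration of the positive series in
\eqref{bern} then shows that
\begin{equation*}
B_{2k}^{(p)}=(-1)^{k+1}\frac{2\,(2k)!}{(2\pi)^{2k}}\,\zeta_p(2k)
=\frac{(2k)!}{(2\pi)^{2k-1}}\,c_k.\qedhere
\end{equation*}
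\end{proof}

Since $0<w_j<1$, parts (i) and (iii) show that $S(s,\alpha)$ converges locally
uniformly, and so is analytic, for $s\in\mathbb C$ and $\Re\alpha>0$. By
\eqref{SL} and \eqref{C},
\begin{equation}\label{LC}
L(s,\alpha)=\sum_{j=1}^{\infty}w_j\lambda_j^{-s}\,
C\left(\frac{\alpha\lambda_j}{\pi}\right)\qquad(\Re s>1).
\end{equation}

\begin{proof}[Proof of Theorem \textup{\ref{general}}]
At $z=t(a-ib)$, the numbers $z/b$ and $iz/a$ have real parts $ta/b$ and $tb/a$.
By Lemma \ref{kernel}(i), $H(z)$ decays exponentially as $t\to\infty$. It does so
as $t\to-\infty$ too, because $H$ is even. Hence the integral in
\eqref{generaleq} is entire.

Let $\Re s>1$, and let $N$ be a large integer. Integrate $H(z)z^{-s}$
counterclockwise around the triangle with vertices
\begin{equation*}
N(-a+ib),\qquad N(a-ib),\qquad N(a+ib),
\end{equation*}
following $\mathcal P$ from the first vertex to the second. On each of the other
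two sides, one of $z/b$ and $iz/a$ has imaginary part $N$, while the other has
real part of absolute value at least $1$. By Lemma \ref{kernel}(ii), we have
$|H|\leq\frac54$ there, so these sides contribute $O(N^{1-\Re s})$.

The enclosed poles are $a\lambda_j$ and $ib\lambda_j$ for $1\leq j\leq N$. By
Lemma \ref{kernel}(iii) and the oddness of $C$, their residues, multiplied by
$2\pi i$, are respectively
\begin{equation*}
a^{1-s}w_j\lambda_j^{-s}\,C\left(\frac{\alpha\lambda_j}{\pi}\right)
\qquad\text{and}\qquad
-(ib)^{1-s}w_j\lambda_j^{-s}\,C\left(\frac{\beta\lambda_j}{\pi}\right).
\end{equation*}
Letting $N\to\infty$ and using \eqref{LC}, we obtain \eqref{generaleq} for
$\Re s>1$.

Since the integral and the two series $S$ are entire in $s$, it follows that
$\{a^{1-s}-(ib)^{1-s}\}\zeta_p(s)$ extends to an entire function. Thus $\zeta_p$
is meromorphic in $\mathbb C$, and \eqref{generaleq} persists by the identity
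theorem. The factor in braces vanishes only when
$(1-s)\log(ib/a)\in2\pi i\mathbb Z$, and its zero at $s=1$ is simple. For any
given $s\neq1$, we can choose $b/a$ so that it does not vanish. As $\zeta_p$ does
not depend on $b/a$, it has no pole at such an $s$.
\end{proof}

\begin{proof}[Proof of Theorem \textup{\ref{main}}]
With $\beta=\pi^2/\alpha$, both sides of \eqref{maineq} are analytic in
$\Re\alpha>0$. We may therefore assume that $\alpha,\beta>0$. Put $s=2m+1$ in
\eqref{generaleq}. The left-hand side becomes
\begin{equation*}
\alpha^{-m}L(2m+1,\alpha)-(-\beta)^{-m}L(2m+1,\beta).
\end{equation*}
On the right, the integrand is odd. Hence the two rays of $\mathcal P$ cancel,
and the semicircle gives half of the integral around the full clockwise circle.
Since $\lambda_1>\frac12$, the only possible pole within this circle is $0$. Thus
\begin{equation}\label{half}
\int_{\mathcal P}H(z)z^{-2m-1}\,dz
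=-\pi i\times\bigl(\text{coefficient of $z^{2m}$ in $H(z)$}\bigr).
\end{equation}
By Lemma \ref{kernel}(iv) and $ab=\pi$,
\begin{equation}\label{laurent}
H(z)=-\frac14+\frac1{\pi i}\sum_{j,k\geq0}
\frac{B_{2j}^{(p)}B_{2k}^{(p)}}{(2j)!\,(2k)!}\,
\alpha^k(-\beta)^j(2z)^{2j+2k-2}.
\end{equation}
As $m\neq0$, only the terms with $j+k=m+1$ contribute to \eqref{half}. This
proves \eqref{maineq}.
\end{proof}

\begin{proof}[Proof of Corollary \textup{\ref{eta}}]
Let $\rho=\lim_{s\to1}(s-1)\zeta_p(s)$, which is real. Equation \eqref{half} also
holds for $m=0$, where the term $-\frac14$ of \eqref{laurent} now contributes.
Letting $s\to1$ in \eqref{generaleq}, we find that
\begin{equation*}
\frac\rho4\left(\pi i+\log\frac\beta\alpha\right)+S(1,\alpha)-S(1,\beta)
=\frac{\pi i}4+\frac12B_0^{(p)}B_2^{(p)}(\beta-\alpha).
\end{equation*}
The imaginary parts give $\rho=1$. With $r=1/(\pi p)$, we have
\begin{equation*}
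2C\left(\frac u\pi\right)=\frac{\cosh u+ru\sinh u}{\sinh u+ru\cosh u}
=\frac1{(1+r)u}+\frac{1+3r(1+r)}{3(1+r)^2}\,u+O(u^3).
\end{equation*}
By Lemma \ref{kernel}(iv), the two coefficients on the right are $B_0^{(p)}$ and
$2B_2^{(p)}$. The real parts now give the corollary.
\end{proof}

\section{Concluding remarks}

1. The proof never uses the fact that the two factors in $H$ have the same
parameter. Let $q>0$, and let $L_{p,q}(s,\alpha)$ be defined as in \eqref{SL},
but with $\sigma(z)$ replaced by $(q+z)/(q-z)$. If the factor $C(z/b)$ is formed
with $q$ in place of $p$, the same argument gives, for $m\neq0$,
\begin{align*}
\alpha^{-m}L_{p,q}(2m+1,\alpha)&=(-\beta)^{-m}L_{q,p}(2m+1,\beta)\\
&\quad-2^{2m}\sum_{j=0}^{m+1}
\frac{(-1)^jB_{2j}^{(p)}B_{2m-2j+2}^{(q)}}{(2j)!\,(2m-2j+2)!}\,
\alpha^{m-j+1}\beta^j.
\end{align*}

2. Gautam and Kumar \cite{gk} have recently given a Ramanujan-type formula for
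$\eta_p(2m+1)$. It would be of interest to know whether that formula can also be
read off from a single product of kernels.

3. The paper \cite{dg} contains a second modular relation, which extends an entry
on page 220 of Ramanujan's Lost Notebook and involves the Riemann $\Xi$-function.
It is independent of Theorem \ref{main} and is not treated here.

\end{document}
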